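\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{\epsilon}
\newcommand{\cK}{\mathcal K}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Sign of Baryon Asymmetry in Two-Zero Neutrino Textures\\[2mm]
at Arbitrary Flavor Decoherence}\\[1cm]
{\bf ABSTRACT}
\end{center}

The link between leptogenesis and CP violation in neutrino oscillations is studied in see-saw realizations of the two-zero textures $A_1$ and $A_2$. The three Dirac textures of Kaneko, Katsumata and Tanimoto are solved exactly. In each of them a single flavor carries the whole CP asymmetry, which is given by the oscillation parameters and the heavy masses with no unknown coefficient. An inequality is then proved for the two-flavor density matrix equation of leptogenesis. For thermal initial abundance, the efficiency factor of a flavor with branching ratio at most $3/4$ is never below the unflavored one, whatever the decoherence rate. Within this equation, the baryon asymmetry therefore fixes the sign of $\sin\delta$ and bounds the lightest heavy mass from above, even inside a flavor transition. For vanishing initial abundance a sufficient condition for the same sign is derived, and a counterexample shows that some condition is needed in general. Closed formulae are also obtained for a diagonal Dirac matrix.

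\section{Introduction}

The neutrino mass squared differences and two of the mixing angles are now known at the level of a few percent \cite{JUNO,NuFIT}. The CP violating phase $\delta$ is a main target of the next experiments, and it is natural to ask whether its sign is related to the excess of baryons in the universe.

Such a relation can arise in leptogenesis \cite{FY} when texture zeros leave only one phase in the see-saw mechanism \cite{FGY}. Among the two-zero textures of the light mass matrix \cite{FGM,Xing}, the hierarchical ones $A_1$ and $A_2$ remain viable \cite{MXZ}. Their see-saw realizations were listed in ref.~\cite{KKST} and applied to leptogenesis in ref.~\cite{KT}. Kaneko, Katsumata and Tanimoto \cite{KKT} selected three Dirac textures which suppress $\mu\to e\gamma$ in the minimal supersymmetric standard model (MSSM). They found a relative sign between the baryon asymmetry $Y_B$ and the Jarlskog invariant, and a lightest heavy mass $M_1=10^{10}\sim5\times10^{11}$ GeV. Their analysis uses an expansion in $\lambda\simeq0.22$, unknown coefficients of order one, and unflavored Boltzmann equations.

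It was later understood that lepton flavor matters in this mass range \cite{flavor}. Leptogenesis with texture zeros has since been examined further \cite{GKR,BBD}. Recently Ma, Xu and Zhao \cite{MXZ} scanned the two-zero realizations with a diagonal Dirac matrix, using Boltzmann formulae in each flavor regime. Between the regimes one needs a density matrix equation \cite{DM,BDJM}, and there the sign is a delicate matter. Granelli, Moffat and Petcov \cite{GMP} showed that $Y_B$ can pass through zero in a transition when only the low energy phases violate CP; flavor cancellations are also discussed in ref.~\cite{Kita}. As we shall see, one of the three textures lies inside a transition for moderate $\tan\beta$.

In this paper we remove the expansion, the unknown coefficients and the unflavored approximation. The two main results are the exact CP asymmetry, eq.~(\ref{eps}), and the bound on the efficiency factor, eq.~(\ref{main}). The bound does not depend on the textures, and to our knowledge no such bound uniform in the decoherence rate was known. The relative signs agree with those in the summary of ref.~\cite{KKT}; what is new is the proof that they survive flavor effects. All statements on $Y_B$ refer to the kinetic equation of ref.~\cite{BDJM} with only the lightest heavy neutrino populated.

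The Dirac matrices are reconstructed in section 2, and their CP asymmetries are calculated in section 3. The density matrix equation is analyzed in section 4. Section 5 evaluates the formulae with oscillation data, and section 6 contains our conclusions.

\section{Reconstruction of Dirac Neutrino Mass Matrix}

We take the charged lepton mass matrix diagonal and write the Dirac mass term as $\bar\nu_L{\bf m_D}N_R$. Up to an irrelevant sign,
\begin{equation}
{\bf M_\nu}={\bf m_D}{\bf M}_{\bf R}^{-1}{\bf m}_{\bf D}^T=U\,{\rm diag}(m_1,m_2,m_3)\,U^T ,
\end{equation}
where $U$ is the lepton mixing matrix. The two textures can be treated together by ordering the flavors as $(e,a,b)$:
\begin{equation}
{\bf M_\nu}=\begin{pmatrix}0&0&p\\0&q&r\\p&r&s\end{pmatrix},\qquad
\begin{array}{lll}A_1:&(a,b)=(\mu,\tau),&\zeta=+1,\\ A_2:&(a,b)=(\tau,\mu),&\zeta=-1.\end{array}
\label{Mnu}
\end{equation}
We define $\sigma=s-r^2/q$ and $\Delta=\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}>0$.

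Let $J=\Im(U_{e1}U_{\mu2}U_{e2}^*U_{\mu1}^*)$, which has the sign of $\sin\delta$ in the standard parametrization. The matrix ${\bf H}={\bf M}_\nu{\bf M}_\nu^\dagger$ obeys the identity $\Im(H_{e\mu}H_{\mu\tau}H_{\tau e})=J\Delta$ \cite{Jarlskog}. Since $H_{ea}=pr^*$, $H_{ab}=qr^*+rs^*$ and $H_{be}=sp^*$, it becomes
\begin{equation}
\zeta J\Delta=|p|^2\Im(qsr^{*2})=|p|^2\Im(q\sigma r^{*2}) .
\label{J}
\end{equation}
We assume $J\ne0$, so that $p,q,r,s,\sigma$ are all nonzero.

In this ordering the textures of ref.~\cite{KKT} fall into two types:
\begin{equation}
{\bf M_R}=\begin{pmatrix}0&A&0\\A&B&0\\0&0&M_3\end{pmatrix},\quad
{\bf m}_{\bf D}^{\rm I}=\begin{pmatrix}0&y_1&0\\0&0&y_2\\y_3&0&y_4\end{pmatrix},\quad
{\bf m}_{\bf D}^{\rm II}=\begin{pmatrix}0&y_1&0\\0&y_4&y_2\\y_3&0&0\end{pmatrix}.
\label{types}
\end{equation}
The textures called $A_1^D$ and $A_2^D(1)$ there are of type I, and $A_2^D(2)$ is of type II. The $y_k$ are arbitrary complex numbers, while $A=\sqrt{M_1M_2}$ and $B=M_2-M_1$. As in ref.~\cite{KKT}, we take $M_1<M_2,M_3$. With $t=M_1/M_2$, the see-saw formula gives $p=y_1y_3/A$, $q=y_2^2/M_3$ and
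\begin{equation}
{\rm I}:\ r=\frac{y_2y_4}{M_3},\ \ \sigma=-\frac{(1-t)y_3^2}{M_1};\qquad
{\rm II}:\ r=\frac{y_3y_4}{A},\ \ s=-\frac{(1-t)y_3^2}{M_1}.
\label{entries}
\end{equation}

The Dirac matrix in the heavy mass basis is
\begin{equation}
\overline{\bf m}_{\bf D}={\bf m_D}\begin{pmatrix}i\cos\theta&\sin\theta&0\\-i\sin\theta&\cos\theta&0\\0&0&1\end{pmatrix},\qquad\tan\theta=\sqrt t .
\end{equation}
Let us write its $i$-th column as $\sqrt{M_i}\,u_i$ and eliminate the $y_k$ by eq.~(\ref{entries}). Up to the sign of each column, we find for type I
\begin{equation}
u_1=\frac{\big((1-t)p,\,0,\,\sigma\big)^T}{\sqrt{(1-t^2)\sigma}},\quad
u_2=\frac{i\big((t-1)p,\,0,\,t\sigma\big)^T}{\sqrt{(1-t^2)\sigma}},\quad
u_3=\frac{(0,q,r)^T}{\sqrt q},
\label{uI}
\end{equation}
and for type II
\begin{equation}
\begin{gathered}
u_1=\frac{\big((1-t)p,\,(1-t)r,\,s\big)^T}{\sqrt{(1-t^2)s}},\qquad
u_2=\frac{i\big((t-1)p,\,(t-1)r,\,ts\big)^T}{\sqrt{(1-t^2)s}},\\
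u_3=(0,\sqrt q,0)^T .
\end{gathered}
\label{uII}
\end{equation}
Thus ${\bf M_\nu}$ and the three heavy masses determine all the Yukawa couplings.

\section{CP Asymmetries and Low Energy CP Violation}

Let $\e_\alpha$ be the excess of leptons over antileptons of flavor $\alpha$ per decay of the lightest heavy neutrino $N_1$. We put ${\bf h}=\overline{\bf m}_{\bf D}^\dagger\overline{\bf m}_{\bf D}$, $x_j=M_j^2/M_1^2$ and $v_2=174\sin\beta$ GeV. Away from resonances, the one-loop result in the MSSM is \cite{CRV,DBRF}
\begin{equation}
\e_\alpha=-\frac1{8\pi v_2^2h_{11}}\sum_{j=2,3}\Im\left[\overline m^*_{\alpha1}\overline m_{\alpha j}\left(\frac{3F_j}{\sqrt{x_j}}\,h_{1j}+\frac{2}{x_j-1}\,h_{1j}^*\right)\right],
\label{loop}
\end{equation}
where
\begin{equation}
F_j=F(x_j),\qquad F(x)=\frac x3\left[\frac2{x-1}+\ln\left(1+\frac1x\right)\right].
\end{equation}
For $x>1$ the function $F$ decreases to $F(\infty)=1$, because $\ln(1+1/x)\le1/x$ gives $3F'\le-2/(x-1)^2+1/(x^2+x)<0$.

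In eqs.~(\ref{uI}) and (\ref{uII}) every product $u_{1\alpha}^*u_{2\alpha}$ is purely imaginary, and so is $h_{12}$. Hence the term $j=2$ vanishes in each flavor. The vectors $u_1$ and $u_3$ have only one flavor in common, which is $b$ for type I and $a$ for type II. We call it the source flavor. The term $j=3$ contributes only to this flavor, and its part containing $h_{13}^*$ is real. The only nonzero asymmetry is therefore
\begin{equation}
\e=-\frac{3M_1F_3}{8\pi v_2^2}\,\frac{\Im[(u_1^\dagger u_3)^2]}{\tilde m},\qquad\tilde m=u_1^\dagger u_1 .
\end{equation}
Here $(1-t^2)(u_1^\dagger u_3)^2$ equals $\sigma^*r^2/q$ for type I and $(1-t)^2qr^{*2}/s^*$ for type II. Let $P$ be the branching ratio of $N_1$ into the source flavor. By eq.~(\ref{J}) we obtain
\begin{equation}
\e=\frac{3M_1F_3}{8\pi v_2^2}\,P\,m_{CP},
\label{eps}
\end{equation}
with
\begin{align}
{\rm I}:\ \ m_{CP}&=\frac{\zeta J\Delta}{|p^2q^2\sigma|},&
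\tilde m&=\frac{|\sigma|^2+(1-t)^2|p|^2}{(1-t^2)|\sigma|},&
P&=\frac{|\sigma|}{(1-t^2)\tilde m},\label{I}\\
{\rm II}:\ \ m_{CP}&=\frac{-\zeta J\Delta}{|p^2r^2s|},&
\tilde m&=\frac{|s|^2+(1-t)^2(|p|^2+|r|^2)}{(1-t^2)|s|},&
P&=\frac{(1-t)|r|^2}{(1+t)|s|\tilde m}.\label{II}
\end{align}
No hierarchy of the light or heavy masses has been used.

For comparison, let us solve the case ${\bf m_D}={\rm diag}(d_e,d_a,d_b)$ with $d_\alpha>0$, which was studied numerically in ref.~\cite{MXZ}. Write ${\bf M}_{\bf R}^{-1}=V{\rm diag}(M_i^{-1})V^T$ with $M_1<M_2<M_3$, so that $\overline{\bf m}_{\bf D}={\bf m_D}V$. The matrix ${\bf M}_{\bf R}^{-1}$ has the zeros of eq.~(\ref{Mnu}), and its $eb$ entry has modulus $1/M_*$, where $M_*=d_ed_b/|p|$. The first row of ${\bf M}_{\bf R}^{-1}V^*=V{\rm diag}(M_i^{-1})$ gives
\begin{equation}
V_{b1}^*V_{bj}=k_j\omega_j^*,\qquad\omega_j=V_{e1}^*V_{ej},\qquad k_j=\frac{M_*^2}{M_1M_j}.
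\end{equation}
Unitarity then gives $h_{1j}=l_e\omega_j+l_bk_j\omega_j^*$ for $j=2,3$, with $l_\alpha=d_\alpha^2-d_a^2$. The Jarlskog invariant of $V$ in the ordering $(e,a,b)$ is $J_R=k_2\Im\omega_2^2=-k_3\Im\omega_3^2$. Applying eq.~(\ref{J}) to ${\bf M}_{\bf R}^{-1}$, we find
\begin{equation}
J_R\prod_{i<j}(M_j^{-2}-M_i^{-2})=\frac{\zeta J\Delta}{d_e^2d_a^4d_b^6}.
\end{equation}
Substitution in eq.~(\ref{loop}) yields
\begin{equation}
\frac{\e_e}{d_e^2}=-\frac{J_R(l_eC_e+l_bC_0)}{8\pi v_2^2h_{11}},\qquad
\frac{\e_b}{d_b^2}=\frac{J_R(l_bC_b+l_eC_0)}{8\pi v_2^2h_{11}},\qquad
\sum_\alpha\frac{\e_\alpha}{d_\alpha^2}=0,
\end{equation}
with the positive coefficients
\begin{equation}
C_e=\frac{3M_1^2}{M_*^2}(F_2-F_3),\quad
C_b=3M_*^2\left(\frac{F_2}{M_2^2}-\frac{F_3}{M_3^2}\right),\quad
C_0=\frac2{x_2-1}-\frac2{x_3-1}.
\end{equation}
The total asymmetry is $J_R(l_b^2C_b-l_e^2C_e)/(8\pi v_2^2h_{11})$. At fixed ${\bf M_\nu}$ it has opposite signs for $d_e=d_a\ne d_b$ and for $d_b=d_a\ne d_e$. So a single phase is not enough to tie the sign of the CP asymmetry to that of $J$. In the rest of the paper we return to the textures in eq.~(\ref{types}), where eq.~(\ref{eps}) does tie them.

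\section{Leptogenesis with Partial Flavor Coherence}

Let $z=M_1/T$, let $N$ be the abundance of $N_1$, and let $\varrho$ be the flavor matrix of the $B-L$ asymmetry. The kinetic equations are \cite{BDJM}
\begin{equation}
\begin{aligned}
\frac{dN}{dz}&=-D(N-n),\\
\frac{d\varrho}{dz}&=-\hat\e\,D(N-n)-\frac W2\{\hat u\hat u^\dagger,\varrho\}-\sum_{\alpha=\mu,\tau}\Gamma_\alpha[I_\alpha,[I_\alpha,\varrho]],
\end{aligned}
\label{DME}
\end{equation}
with $\varrho(0)=0$ and
\begin{equation}
n=\frac{z^2\cK_2(z)}2,\qquad D=Kz\frac{\cK_1(z)}{\cK_2(z)},\qquad W=\frac{Dn}2=\frac K4z^3\cK_1(z).
\label{rates}
\end{equation}
Here $\cK_i$ are modified Bessel functions, $K$ is the decay parameter, $\hat u=u_1/|u_1|$, and $I_\alpha$ projects on the flavor $\alpha$. The decoherence rates $\Gamma_\alpha$ do not depend on $z$. The one-loop matrix $\hat\e$ has diagonal entries $\e_\alpha$ and is of the form $\hat u\chi^\dagger+\chi\hat u^\dagger$ for some vector $\chi$. Scatterings and spectator processes are omitted, and superpartners enter only through $\e_\alpha$, the normalization of the rates and the conversion to $Y_B$. Thermal initial abundance means $N(0)=1$.

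We rephase the leptons so that $\hat u_\alpha\ge0$. For type I, $\hat u$ has only two components. Their $2\times2$ block of eq.~(\ref{DME}) is closed, and the third diagonal entry of $\varrho$ stays zero. The off-diagonal entry of the block is damped at the rate $\Gamma=\Gamma_\tau$ for $A_1^D$ and $\Gamma=\Gamma_\mu$ for $A_2^D(1)$. For $A_2^D(2)$, whose source flavor is $\tau$, we treat the two transitions one at a time, since $\Gamma_\tau/\Gamma_\mu\simeq280$. If $\Gamma_\mu=0$, a rotation in the $e$--$\mu$ plane gives a closed block with $\Gamma=\Gamma_\tau$. If $\Gamma_\tau\to\infty$, the source flavor decouples for any $\Gamma_\mu$, and the result is the limit $\Gamma\to\infty$ of the same block. It is thus enough to study two flavors, with $\hat u=(\sqrt P,\sqrt Q)^T$ and $P+Q=1$.

Let us use the standard method of the adjoint equation. Fix a final time $z_f$, and define
\begin{equation}
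w(z)=\int_z^{z_f}W\,dz,\qquad\gamma=\frac\Gamma W .
\end{equation}
A prime will denote $d/dw$. Let the real symmetric matrix $G$ solve
\begin{equation}
G'=-\tfrac12\{\hat u\hat u^T,G\}-\gamma\,G_{\rm off},\qquad G|_{w=0}={\bf 1},
\label{adj}
\end{equation}
where $G_{\rm off}$ is the off-diagonal part. Then $d\Tr(G\varrho)/dz=-D(N-n)\Tr(G\hat\e)$. In terms of
\begin{equation}
X=-\sqrt{PQ}\,G_{12},\qquad f=PG_{11}-X,\qquad g=QG_{22}-X,
\end{equation}
we have $G\hat u=(f/\sqrt P,\,g/\sqrt Q)^T$, and eq.~(\ref{adj}) reads
\begin{equation}
G_{11}'=-f,\qquad G_{22}'=-g,\qquad X'=\tfrac12(Pg+Qf)-\gamma X .
\label{sys}
\end{equation}
Since $\e_\alpha=2\hat u_\alpha\Re\chi_\alpha$, we have $\Tr(G\hat\e)=\e f/P+\e_\perp g/Q$. The asymmetry $\e_\perp$ of the second flavor vanishes in our textures, so that
\begin{equation}
\Tr\varrho(z_f)=-\e\,\kappa,\qquad\kappa=\frac1P\int_0^{z_f}D(N-n)f\,dz .
\label{kappa}
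\end{equation}
For $\Gamma=0$ one has $f=Pe^{-w}$, and $\kappa$ is the unflavored efficiency factor $\kappa_0$. For $\Gamma\to\infty$ one has $f=Pe^{-Pw}$. In between, $f$ is a difference of two positive terms, and its sign is not evident. We now prove that
\begin{equation}
f\ge Pe^{-w}\qquad\text{for all }\Gamma>0,\quad\text{if }P\le3/4 .
\label{kernel}
\end{equation}

Two monotonicity properties are needed. The first is that $w\gamma$ does not decrease with $w$. Indeed, $z\cK_1(z)=\int_0^\infty\exp(-\sqrt{k^2+z^2})\,dk$ is log-concave, by the theorem that a marginal of a log-concave function is log-concave \cite{Prekopa}. Hence $W$ is log-concave, and $w/W=\int_0^{z_f-z}dy\,W(z+y)/W(z)$ does not increase with $z$.

For the second, put $c=P-Q$, $\Theta=(G_{11}+G_{22})/2$ and $\Lambda=c(G_{22}-G_{11})/4$. Eq.~(\ref{sys}) gives
\begin{equation}
\Theta'=-\frac\Theta2+\Lambda+X,\qquad
\Lambda'=-\frac\Lambda2+\frac{c^2}4\Theta,\qquad
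X'=-\Big(\frac12+\gamma\Big)X+PQ\,\Theta .
\label{coop}
\end{equation}
The couplings between different variables are nonnegative, and the initial values are $(1,0,0)$. Therefore $\Theta>0$, $\Lambda\ge0$ and $X>0$ for $w>0$. It follows that $\hat\Theta=PQ\,e^{w/2}\Theta$ does not decrease with $w$.

Next we introduce $R=Pg-Qf=PQ(G_{22}-G_{11})-cX$ and $S=\gamma X-R/2$. From eq.~(\ref{sys}),
\begin{equation}
R'=-\frac R2+c\gamma X,\qquad X'=Qf-S,\qquad f'=-f+S,
\label{RS}
\end{equation}
with $R=0$ and $f=P$ at $w=0$. By the last equation, it suffices to show that $S>0$ for $w>0$. If $c\le0$, then $R\le0$ and this is immediate. There remains the range $0<c\le1/2$.

Consider first small $w$. Fix $w>0$, and set $\nu=w\gamma(w)$ and $\hat X=e^{w/2}X$. We have $\hat X'=\hat\Theta-\gamma\hat X$, and the first property gives $\gamma(y)\le\nu/y$ for $0<y\le w$. Hence
\begin{equation}
\hat X(w)\ge\int_0^w\hat\Theta(y)\Big(\frac yw\Big)^\nu dy\ge\frac1{1+\nu}\int_0^w\hat\Theta(y)\,dy .
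\end{equation}
The second step is Chebyshev's integral inequality for two nondecreasing functions. Integrating the equation for $R$, we get
\begin{equation}
e^{w/2}R=c\int_0^w\gamma\hat X\,dy=c\left(\int_0^w\hat\Theta\,dy-\hat X\right)\le c\,\nu\hat X .
\end{equation}
Thus $S\ge\gamma X(1-cw/2)$, which is positive for $0<w<2/c$.

Suppose now that $S$ has a first positive zero $w_1$. Then $w_1\ge2/c$ and $S'(w_1)\le0$. Since $S\ge0$ up to $w_1$, we have $f(w_1)>0$, and so $X'=Qf>0$ at $w_1$. At this point also $R=2\gamma X$, and the first property gives $\gamma'\ge-\gamma/w_1$. Consequently
\begin{equation}
S'(w_1)=(\gamma X)'+Q\gamma X>\gamma X\Big(Q-\frac1{w_1}\Big)\ge\gamma X\,\frac{1-2c}2\ge0 .
\end{equation}
This is a contradiction, and eq.~(\ref{kernel}) is proved.

For $N(0)=1$ we have $N\ge n$ at all times, because $n$ decreases. Eqs.~(\ref{kappa}) and (\ref{kernel}) then give our main result:
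\begin{equation}
\boxed{\ \kappa\ge\kappa_0>0\quad\text{for all }K>0\text{ and }\Gamma\ge0,\quad\text{if }P\le3/4\text{ and }N(0)=1.\ }
\label{main}
\end{equation}
Equality holds at $\Gamma=0$, so this is the best bound independent of $\Gamma$. The proof applies to any positive $D$ and any smooth, positive, log-concave $W$. In a general model with $\e_\perp\ne0$, it applies to both flavors when $1/4\le P\le3/4$.

From now on we take $z_f\to\infty$, so that $w(0)=3\pi K/8$. Integration by parts gives $\kappa_0=e^{-w(0)}+\int NWe^{-w}dz$. Replacing $N$ by $n$ lowers this expression, and turns it into the familiar approximation $\int(-dn/dz)e^{-w}dz$ of ref.~\cite{BDP}. We use $-dn/dz=2W/(Kz)$ and keep only $z\le10$, to obtain
\begin{equation}
\kappa_0\ge\kappa_*\equiv\frac{e^{-K/160}-e^{-3\pi K/8}}{5K}.
\label{kstar}
\end{equation}
Here we used $w(10)\le W(10)/0.753<K/160$. This follows from log-concavity, with $d\ln W/dz=2/z-\cK_0/\cK_1$ and the tabulated values $\cK_0(10)=1.778\times10^{-5}$ and $\cK_1(10)=1.865\times10^{-5}$.

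Let us turn to an initial abundance $0\le N(0)<1$. Then $N=N_{\rm th}-[1-N(0)]E$, where $N_{\rm th}$ is the thermal solution and $E=\exp(-\int_0^zD\,dz)$. Since $f\le PG_{11}$, we have for $P\le3/4$
\begin{equation}
\kappa\ge\kappa_*-[1-N(0)]\int_0^\infty DE\,G_{11}\,dz .
\label{split}
\end{equation}
The maximum of $W$ is below $0.29K$, so $\gamma\ge\gamma_0=\Gamma/(0.29K)$. Eq.~(\ref{adj}) gives $-\frac12(\Tr G^2)'=|G\hat u|^2+2\gamma G_{12}^2$. Applying $(x+y)^2\ge\gamma_0x^2/(1+\gamma_0)-\gamma_0y^2$ to each component of $G\hat u$, we find
\begin{equation}
-\tfrac12(\Tr G^2)'\ge\frac{\gamma_0}{1+\gamma_0}(PG_{11}^2+QG_{22}^2)+\gamma_0G_{12}^2\ge\eta\Tr G^2,\qquad
\eta=\frac{\Gamma\min(P,Q)}{\Gamma+0.29K}.
\end{equation}
Hence $G_{11}\le\sqrt2\,e^{-\eta w}$. With $\Omega=\int_0^zW\,dz$, the inequality $D\ge2W$ implies $E\le e^{-2\Omega}$. Therefore $\int DEe^{\eta\Omega}dz=1+\eta\int Ee^{\eta\Omega}d\Omega\le2/(2-\eta)\le4/3$. Eq.~(\ref{split}) becomes
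\begin{equation}
\kappa\ge\kappa_*-2\,[1-N(0)]\,e^{-3\pi\eta K/8}.
\label{any}
\end{equation}
The sign is unchanged whenever the right-hand side is positive.

Some condition of this kind is needed. To see this, take $N(0)=0$, $P=1/2$, $\Gamma=K^{-1/4}$ and $K\to\infty$. Now $R=0$ and $S=\gamma X$. Solving eq.~(\ref{RS}) for $f$ and exchanging the integrations in eq.~(\ref{kappa}), we get
\begin{equation}
\kappa=L(\infty)+2\Gamma\int_0^\infty XL\,dz,\qquad
L(z)=e^{-\Omega(z)}\int_0^zD(N-n)e^{\Omega}\,dz .
\label{flip}
\end{equation}
We split $L=L_{\rm th}-L_E$ according to $N=N_{\rm th}-E$, and put $z_*=K^{-1/3}$.

The function $\xi=N_{\rm th}/n-1$ obeys $d\xi/dz=(\cK_1/\cK_2)(1+\xi-Kz\xi)$. For $z\le z_*$ it is at most $1/n(z_*)-1$. For $z>z_*$ it decreases whenever it exceeds $1/(Kz_*-1)$. Hence $0\le L_{\rm th}\le2\max\xi=O(K^{-2/3})$. On the other hand $L_E\ge e^{-\Omega}(1-e^{-2\Omega})\ge0$. This exceeds a positive constant on $[z_*,2z_*]$, where $\Omega=(1+o(1))Kz^3/12$.

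Eq.~(\ref{RS}) also gives $4X+2f=1-2\Gamma\int_z^\infty X\,dz$ and $X'\le f/2$. So $X\le\min(1,w)/4$ and $\int_0^\infty X\,dz=O(\ln K)$. On $[z_*,2z_*]$ we then have $f\le e^{-w}/2+\Gamma\int_0^\infty X\,dz\to0$, and $X\to1/4$. Inserting these estimates in eq.~(\ref{flip}), we obtain
\begin{equation}
\kappa\le C_1K^{-2/3}-C_2K^{-7/12}
\end{equation}
with positive constants $C_1$ and $C_2$, and this is negative for large $K$. Thus, for vanishing initial abundance, partial decoherence can reverse the baryon asymmetry even though one flavor carries the whole CP asymmetry.

\section{Numerical Results}

The numbers in this section come from substitution in closed formulae; no differential equation has been integrated numerically. We use the rounded inputs \cite{JUNO,NuFIT}
\begin{equation}
\Delta m^2_{21}=75\ {\rm meV}^2,\quad\Delta m^2_{31}=2510\ {\rm meV}^2,\quad s_{12}^2=0.309,\quad s_{13}^2=0.022,
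\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. We neglect the running of ${\bf M_\nu}$ below $M_1$. At one loop it multiplies the entries by positive factors, and so preserves the zeros and the sign in eq.~(\ref{J}).

The first row of ${\bf M_\nu}U^*=U{\rm diag}(m_i)$ is $pU_{bi}^*=m_iU_{ei}$. It gives $|p|^2=\sum_im_i^2|U_{ei}|^2$, and then fixes $m_1$ (from $i=3$) and $\cos\delta$ (from $i=1$), as is well known \cite{Xing}. The other moduli are
\begin{equation}
|q|=\frac{m_1m_2m_3}{|p|^2},\quad|r|=\frac{|H_{ea}|}{|p|},\quad|s|=\frac{|H_{eb}|}{|p|},\quad
\frac{|\sigma|^2}{|p|^2}=|p|^2({\bf H}^{-1})_{ee}-1-\frac{|r|^2}{|q|^2}.
\end{equation}

Let us check the condition $P\le3/4$ for all solutions with $0.4\le s_{23}^2\le0.6$. In this range $m_1\ge4.1$ meV. For type I we use $|\sigma|=|p|^2|({\bf M}_\nu^{-1})_{ee}|=|p|^2|\sum_iU_{ei}^2/m_i|$, and subtract $\sum_iU_{ei}^2m_i/m_2^2=0$ from the sum:
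\begin{equation}
\left|\frac\sigma p\right|\le\frac{|p|}{m_2^2}\left(|U_{e1}|^2\frac{\Delta m^2_{21}}{m_1}+|U_{e3}|^2\frac{\Delta m^2_{32}}{m_3}\right)<1.43 .
\end{equation}
The middle expression decreases with $m_1$ and has been evaluated at $4.1$ meV. By eq.~(\ref{I}), $P\le3/4$ is equivalent to $|\sigma/p|\le\sqrt3(1-t)$, which thus holds for $t\le1/6$. This includes the range $t\le\lambda^2$ of ref.~\cite{KKT}. For type II we have $P\le|r|^2/(|r|^2+|s|^2)$ and
\begin{equation}
\left|\frac rs\right|\le\frac{\sqrt{0.6}\,s_{13}c_{13}\Delta m^2_{31}+\Delta m^2_{21}/2}{\sqrt{0.4}\,s_{13}c_{13}\Delta m^2_{31}-\Delta m^2_{21}/2}<1.66<\sqrt3,
\end{equation}
so the condition holds for every $t$.

With $g_*=228.75$ and $\sin\beta\simeq1$, the MSSM normalizations are \cite{DBRF}
\begin{equation}
K=\frac{\tilde m}{0.783\ {\rm meV}},\qquad Y_B=-1.27\times10^{-3}\,\e\,\kappa .
\end{equation}
For thermal initial abundance and any $\Gamma$, eqs.~(\ref{eps}) and (\ref{main}) now show that\footnote{The quantity $J_{CP}$ defined in eq.~(24) of ref.~\cite{KKT} equals $-J$. With this identification eq.~(\ref{signs}) agrees with section 6 of that paper, whereas its section 5 states the opposite signs.}
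\begin{equation}
Y_B>0\iff
\begin{cases}\sin\delta<0&\text{for }A_1^D\text{ and }A_2^D(2),\\ \sin\delta>0&\text{for }A_2^D(1).\end{cases}
\label{signs}
\end{equation}
The observed value $Y_B=8.7\times10^{-11}$ requires
\begin{equation}
M_1=\frac{1.74\times10^{10}\ {\rm GeV}}{F_3P\kappa}\,\frac{\rm meV}{|m_{CP}|}
\ \le\ \frac{1.74\times10^{10}\ {\rm GeV}}{P\kappa_*}\,\frac{\rm meV}{|m_{CP}|}.
\label{M1}
\end{equation}

Table 1 shows the results for $M_1\ll M_2,M_3$, with $\theta_{23}$ in the lower octant for $A_1$ and in the upper octant for $A_2$. The rows for $\Gamma\to\infty$ and $\Gamma=0$ are estimates. They use the standard fit $\kappa\simeq2/[x(2+4x^{0.13}e^{-2.5/x})]$ \cite{BDP}, with $x=PK$ and $x=K$ respectively. The last row uses only the proved bound.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
\hline
&$A_1^D$&$A_2^D(1)$&$A_2^D(2)$\\
\hline
$s_{23}^2$ (input)&0.47&0.56&0.56\\
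$m_1$ (meV)&5.47&4.89&4.89\\
$|p|,\ |q|$ (meV)&10.4, 26.2&10.1, 24.0&10.1, 24.0\\
$|r|,\ |s|$ (meV)&23.0, 26.8&23.6, 27.6&23.6, 27.6\\
$|\sigma|$ (meV)&10.3&11.2&11.2\\
source flavor&$\tau$&$\mu$&$\tau$\\
$P$&0.494&0.551&0.392\\
$K$&26.5&25.9&65.7\\
$|m_{CP}|$ (meV)&17.5&22.7&9.54\\
\hline
$\delta$&$240^\circ$&$78^\circ$&$282^\circ$\\
$J$&$-0.029$&$+0.033$&$-0.033$\\
$M_1$ ($10^{11}$ GeV), $\Gamma\to\infty$&0.87&0.67&4.5\\
$M_1$ ($10^{11}$ GeV), $\Gamma=0$&2.0&1.4&13\\
upper bound on $M_1$ ($10^{11}$ GeV), any $\Gamma$&3.2&2.1&23\\
\hline
\end{tabular}
\caption{Predictions from the observed baryon asymmetry for thermal initial abundance.}
\end{table}

In the standard model $\Gamma_\tau\simeq5.9\times10^{11}\,{\rm GeV}/M_1$ and $\Gamma_\mu\simeq2.1\times10^9\,{\rm GeV}/M_1$ \cite{GMP}. In the MSSM they are multiplied by $1+\tan^2\beta$, up to a factor of order one. For $\tan\beta\sim10$, the textures $A_1^D$ and $A_2^D(2)$ are then close to the limit $\Gamma\to\infty$. The texture $A_2^D(1)$ has $\Gamma$ of order one. Neither Boltzmann limit applies to it, and its sign rests on eq.~(\ref{main}).

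Finally, we apply eq.~(\ref{any}) to the three columns of Table 1. The values of $10^3\kappa_*$ are $6.4$, $6.6$ and $2.0$. At $\Gamma=6$ and $N(0)=0$ the subtracted terms are $2.3$, $4.6$ and $1.4$ in the same units, and they decrease with $\Gamma$. At these points eq.~(\ref{signs}) therefore holds for every initial abundance $0\le N(0)\le1$ as soon as $\Gamma\ge6$.

\section{Summary}

We have solved the see-saw textures $A_1^D$, $A_2^D(1)$ and $A_2^D(2)$ in terms of the oscillation parameters and the heavy masses. Their CP asymmetry lies in one flavor and is a known multiple of $J$ with a fixed sign. This is not so for a diagonal Dirac matrix, which we have also solved. For the two-flavor density matrix equation with thermal initial abundance, we have proved that decoherence cannot lower the efficiency factor of a flavor with $P\le3/4$ below its unflavored value. A positive baryon asymmetry then requires $\sin\delta<0$ for $A_1^D$ and $A_2^D(2)$, and $\sin\delta>0$ for $A_2^D(1)$. For the inputs of Table 1, the bounds on $M_1$ are $3.2\times10^{11}$ GeV for $A_1^D$, $2.1\times10^{11}$ GeV for $A_2^D(1)$ and $2.3\times10^{12}$ GeV for $A_2^D(2)$.

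For vanishing initial abundance the same signs hold at these inputs if $\Gamma\ge6$. We have not decided the case of smaller $\Gamma$, which matters for $A_2^D(1)$; our counterexample concerns only asymptotically large $K$. Spectator processes, decays of the heavier neutrinos, and the overlap of the two transitions in $A_2^D(2)$ are also outside the proof. Within this framework, a measurement of the sign of $\sin\delta$ will exclude either $A_2^D(1)$ or both of the other textures.

\end{document}
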